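# ON OSCILLATORLIKE HAMILTONIANS WITH ALL THEIR LEVELS SQUEEZED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct selfadjoint Schrödinger Hamiltonians with unit mass, a smooth potential and exactly the harmonic oscillator spectrum, *all* of whose eigenstates are squeezed in position. A nonincreasing sequence $\varepsilon_n>0$ can be imposed as a bound on the variances if and only if $\sqrt n\,\varepsilon_n\to\infty$. We also show that such potentials cannot be bounded below and that the uncertainty products cannot stay bounded.

## 1. Introduction

Beckers, Debergh and Szafraniec [1] have looked for Schrödinger-type Hamiltonians and ladder operators such that

$$[b,b^\dagger]=1,\quad [H,b]=-b,\quad [H,b^\dagger]=b^\dagger,\quad H=\tfrac12\{b,b^\dagger\}, \tag{1}$$

with eigenstates that are *squeezed*, meaning (for $\hbar=\omega=1$) that

$$(\Delta x)_n^2<\tfrac12 . \tag{2}$$

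They take $b$ and $b^\dagger$ affine in the usual oscillator operators and recover the spectrum $n+\frac12$. Their best selfadjoint family is

$$H_\lambda=-\frac1{2\lambda}\frac{d^2}{dx^2}+\frac\lambda2x^2,\qquad (\Delta x)_n^2=\frac1\lambda\Big(n+\frac12\Big). \tag{3}$$

Only the *finitely many* levels with $2n+1<\lambda$ are squeezed, and this is achieved by increasing the mass. Their non-selfadjoint deformations [1, 2] also squeeze excited states, but lose orthogonality.

At unit mass, many potentials share the oscillator spectrum [3]. Changing a norming constant concentrates a chosen state [4], and uncertainties and squeezing have been computed in one-parameter isospectral families [5, 6]. By the dipole sum rule, the ground state of every anharmonic confining potential with unit gap satisfies (2) [7]. Uniformly localized eigenbases are known on lattices [8]. Bourgain [9] has constructed an orthonormal basis of $L^2(\mathbb R)$ with bounded variances, but not as the eigenbasis of a Schrödinger operator. We know of no earlier selfadjoint Schrödinger Hamiltonian with the oscillator spectrum whose position variances are even bounded.

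Let $\mathcal O$ be the set of real continuous potentials for which

$$H=-\frac12\frac{d^2}{dx^2}+V(x) \tag{4}$$

is essentially selfadjoint on $C_c^\infty(\mathbb R)$ and has the spectrum $\{n+\frac12:\ n=0,1,\dots\}$. The eigenvalues are then simple, and the real normalized eigenfunctions $\psi_n$ form a basis. Variances are allowed to be infinite. We prove the following three statements.

**(A)** *Let $\varepsilon_n>0$ and $\sqrt n\,\varepsilon_n\to\infty$. There is a $C^\infty$ potential $V\in\mathcal O$ such that*

$$(\Delta x)_n^2\le\varepsilon_n\qquad\text{for every } n\ge0. \tag{5}$$

**(B)** *For every $V\in\mathcal O$, as $N\to\infty$,*

$$\frac1{\sqrt N}\sum_{n=N}^{2N}(\Delta x)_n^2\to\infty,\qquad \frac1N\sum_{n=N}^{2N}(\Delta x)_n(\Delta p)_n\to\infty. \tag{6}$$

*In particular, for nonincreasing $\varepsilon_n$, the condition in (A) is necessary.*

**(C)** *If $V\in\mathcal O$ is bounded below, then $\sup_n(\Delta x)_n=\infty$.*

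In Section 2 we build a large family of potentials in $\mathcal O$. Section 3 applies it to squeezing and contains the proofs of (A)–(C). Section 4 is left for comments.

## 2. A way to get Hamiltonians with the oscillator spectrum

For any $V\in\mathcal O$, the operators $b\psi_n=\sqrt n\,\psi_{n-1}$ and $b^\dagger\psi_n=\sqrt{n+1}\,\psi_{n+1}$ satisfy (1) on the span of the $\psi_n$, and their closures are mutually adjoint. The problem is therefore to choose $V$. We put $q=2V$ and $k_n=\sqrt{2n+1}$, so that $-\psi_n''+q\psi_n=k_n^2\psi_n$.

We describe each half of the potential by its reflection coefficient, which is an inner function. This point of view comes from de Branges' theory [10–12]. Outside Section 3.1, the letter $C$ without arguments denotes absolute constants. We write $PW_L$ for the entire functions of exponential type at most $L$ that are square integrable on $\mathbb R$.

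**(i) Inner functions.** Let $\mathcal I$ be the set of functions that are inner in the upper half-plane $\mathbb C_+$, meromorphic in $\mathbb C$, and satisfy $\Theta(-z)\Theta(z)=1$. Their zeros $\zeta$ are symmetric under $\zeta\mapsto-\bar\zeta$, and

$$\Theta=\pm e^{i\tau z}\prod_\zeta\beta_\zeta,\qquad \beta_\zeta(z)=\frac{1-z/\zeta}{1-z/\bar\zeta},\qquad |\Theta'(t)|=\tau+\sum_\zeta\frac{2\operatorname{Im}\zeta}{|t-\zeta|^2}. \tag{7}$$

Here $\tau\ge0$, and $|\Theta'(t)|$ is the derivative of the phase on $\mathbb R$. A Blaschke product has mean type zero, which gives a *division rule*: a quotient of two elements of $\mathcal I$ belongs to $\mathcal I$ if it is analytic in $\mathbb C_+$ and bounded as $z=iy\to i\infty$.

For a Blaschke product $\Xi=\prod\beta_\zeta$ we set

$$\nu(\Xi)=\sup_\zeta\frac1{|\zeta|}+\sum_\zeta\frac{\operatorname{Im}\zeta}{|\zeta|^2}. \tag{8}$$

This is subadditive under products. Since $|\beta_\zeta(z)-1|\le4|z|\operatorname{Im}\zeta/|\zeta|^2$ for $|z|\le|\zeta|/2$, we have $\Xi\to1$ locally uniformly in $\mathbb C$ when $\nu(\Xi)\to0$.

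A nonzero even positive measure $\mu$ with discrete support and $\int(1+t^2)^{-1}d\mu<\infty$ defines an element of $\mathcal I$ by

$$\frac{1+\Theta(z)}{1-\Theta(z)}=f_\mu(z):=\frac z{\pi i}\int\frac{d\mu(t)}{t^2-z^2},\qquad\text{and then}\qquad \mu=\sum_{\Theta(t)=1}\frac{2\pi}{|\Theta'(t)|}\,\delta_t. \tag{9}$$

Every $\Theta\in\mathcal I$ with $\tau>0$ arises in this way. Clark's theorem [13] states that

$$\int|\Phi|^2d\mu=\int|\Phi|^2dt\qquad\text{for }\Phi\in H^2\ominus\Theta H^2, \tag{10}$$

where $H^2$ is the Hardy space of $\mathbb C_+$.

**(ii) Potentials on a half-line.** Let $E(z)=(2-iz)e^{-iz}+e^{iz}$ and

$$T(z)=\frac{E(-z)}{E(z)}=\frac1{2-iz}+e^{2iz}\,\frac{3+z^2}{(2-iz)(2-iz+e^{2iz})}. \tag{11}$$

Both fractions on the right are bounded and analytic for $\operatorname{Im}z\ge-\frac1{10}$. Hence $T\in\mathcal I$, and $T'$ is bounded in $\overline{\mathbb C_+}$. We fix $\kappa\in(0,\frac1{10}]$ such that $|T|\ge\frac34$ for $0\le\operatorname{Im}z\le\kappa$. As $T(0)=1$ and $T(iy)\sim1/y$, we have $T=\prod\beta_\zeta$.

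For $K\ge1$, let $N$ be the number of zeros of $T$ with $|\zeta|<K$. Replace the corresponding factors by $\beta_{iY}^N$, where $Y=K(N+1)$, and call the result $T_K$. Then

$$|T_K'|\le C\ \text{ on }\mathbb R,\qquad |T_K|\ge\tfrac12\ \text{ for }0\le\operatorname{Im}z\le\kappa,\qquad \lim_{K\to\infty}\nu(T_K)=0. \tag{12}$$

Moreover $T_K(z)=E_K(-z)/E_K(z)$ with the entire function $E_K=E\cdot(1-iz/Y)^N/\prod_{|\zeta|<K}(1-z/\bar\zeta)$.

Fix a length $0<\ell\le1$. We call $\Theta$ *admissible* if

$$\Theta(z)=e^{2i\ell z}\prod_{m=1}^\infty T_{K_m}(\ell z)\cdot I(z),\qquad I\in\mathcal I,\qquad \sum_m\nu(T_{K_m})<\infty. \tag{13}$$

The partial product $P=e^{2i\ell z}\prod_{m\le M}T_{K_m}(\ell z)$ is called a *head of length* $L=(M+1)\ell$. With $E_P=e^{-i\ell z}\prod_{m\le M}E_{K_m}(\ell z)$ we have

$$P(z)=\frac{E_P(-z)}{E_P(z)},\qquad |E_P(z)|\asymp|z+i|^Me^{L\operatorname{Im}z}\quad\text{in }\overline{\mathbb C_+}, \tag{14}$$

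with constants depending only on $P$.

Let $F\in PW_L$ and $\Phi=(z+i)^MF/E_P$. By (14), $\Phi\in H^2$, and $\Phi/P$ lies in the Hardy space of the lower half-plane. Thus $\Phi\in H^2\ominus PH^2\subset H^2\ominus\Theta H^2$, and (10) yields

$$\int|F|^2dt\le C(P)\int|F|^2d\mu\qquad(F\in PW_L). \tag{15}$$

The constant does not depend on the remaining factors of $\Theta$.

Next, $f_\mu-1=2\Theta/(1-\Theta)$ is the transform $\int\gamma(s)e^{izs}ds$ of a real tempered distribution, supported in $s\ge2\ell$ because of the factor $e^{2i\ell z}$. For each integer $r$ and large $\operatorname{Im}z$, this transform equals $T(\ell z)^{2r}$ times a bounded analytic function. Expanding (11) by the binomial formula, we can write it as $z^{-r}F_1+e^{2ir\ell z}F_2$ with $F_1,F_2$ bounded and analytic there. So $\gamma$ is of class $C^{r-2}$ on $s<2r\ell$ for every $r\geq2$. Taking real parts of boundary values, we find that the distribution

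$$\frac1\pi\int\cos(st)\,(d\mu-dt)=\gamma(s)+\gamma(-s) \tag{16}$$

is a $C^\infty$ function vanishing for $|s|<2\ell$.

We now use the Gelfand–Levitan theorem [14, 15] (see also [11]) in the following form. *Suppose that (16) is smooth and vanishes for $|s|<2\ell$, and that $\int|F|^2d\mu>0$ for every nonzero even $F\in\bigcup_LPW_L$. Then the image of $\mu/\pi$ under $t\mapsto t^2$ is a spectral measure of the Neumann operator $h=-d^2/dx^2+q$ on $[0,\infty)$, for a real $q\in C^\infty[0,\infty)$ vanishing on $[0,\ell]$.*

The positivity hypothesis follows from (15). Since the measure lives on $[0,\infty)$, $h$ is nonnegative on test functions, and hence in the limit point case at infinity [16]. Its spectrum is discrete, and its Weyl function is $if_\mu(z)/z$. Therefore the square integrable solution at energy $z^2\neq0$ has, up to a factor, the initial values

$$u(0)=1+\Theta(z),\qquad u'(0)=iz\,(1-\Theta(z)). \tag{17}$$

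For $k>0$ write $\Theta(k)=e^{i\varphi(k)}$. A real multiple $v$ of $u$ then satisfies

$$v(x)=\cos\big(kx-\tfrac12\varphi\big)\ \text{ on }[0,\ell],\qquad \int_0^\infty v^2dx=\frac{|\Theta'(k)|}4+\frac{\sin\varphi}{4k}. \tag{18}$$

The second formula is the standard identity $\int v^2=v(0)^2\,\frac{d}{d(k^2)}\frac{v'(0)}{v(0)}$, or its Neumann counterpart when $v(0)=0$.

**(iii) Joining two half-lines.** Let $\Theta_\pm$ be admissible, with potentials $q_\pm$, and set $q(\pm x)=q_\pm(x)$ for $x\ge0$. This potential is smooth and in the limit point case at both ends. The spectrum is discrete, since the resolvent differs by finite rank from that of the two Neumann operators.

Suppose that $\Theta=\Theta_+\Theta_-$ corresponds through (9) to

$$\mu=\sum_{n\ge0}c_n(\delta_{k_n}+\delta_{-k_n}),\qquad c_n>0. \tag{19}$$

By (17), the Wronskian of the two square integrable solutions is $\pm2iz(1-\Theta(z))$. The nonzero eigenvalues are therefore exactly the $k_n^2$. At $z=0$ we have $\Theta_+(0)\Theta_-(0)=-1$. So $u'(0)/u(0)$ tends to zero on one side and to a finite nonzero value on the other, and $0$ is not an eigenvalue. Thus $V=q/2\in\mathcal O$.

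At $k=k_n$ the two sine terms of (18) cancel, and the total squared norm is $|\Theta'(k_n)|/4=\pi/(2c_n)$. Hence

$$\psi_n(0)^2+\frac{\psi_n'(0)^2}{k_n^2}=\frac{2c_n}\pi,\qquad \int_{\pm x>0}\psi_n^2\,dx\le\frac{c_n}{2\pi}\big(|\Theta_\pm'(k_n)|+1\big). \tag{20}$$

It remains to find a measure (19) whose inner function contains the factors required by (13). Let $S\in\mathcal I$ satisfy $S(0)=1$ and

$$|S(z)|\ge\tfrac13(1+\ell|z|)^{-1/2}\qquad\text{for }0\le\operatorname{Im}z\le\kappa/\ell. \tag{21}$$

We show that, if $\ell$ is at most an absolute constant $\ell_0\le1$, there is such a measure with $\Theta/S\in\mathcal I$.

**(iv) An exact quadrature at the points $k_n$.** We combine a Bernstein-type inequality (compare [17]) with the Hahn–Banach method for positive quadratures [18].

Put $U=S^2e^{i\ell z}\beta_{i/\ell}$. In the strip of (21) we have $(1+\ell|z|)^{-1}\le C|U(z)|$. For $z\in\mathbb C_+$ define

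$$g_z(t)=\frac{\big(1-U(z)/U(t)\big)\big(1-U(z)U(t)\big)}{t^2-z^2}. \tag{22}$$

This is even in $t$ and analytic for $|\operatorname{Im}t|\le\kappa/\ell$. The product $Ug_z$ belongs to the Hardy space $H^1$, being a product of two $H^2$ functions. On the real axis, $\overline{g_z}=g_{-\bar z}$.

Let $g$ be a finite linear combination of the $g_z$. For $0\le y\le\kappa/\ell$,

$$\int\frac{|g(t+iy)|}{1+\ell|t+iy|}\,dt\le C\int|(Ug)(t+iy)|\,dt\le C\|g\|_1,$$

and evenness gives the same bound for negative $y$. Cauchy's estimate bounds $|g'(t)|$ by $C\ell^3$ times the area integral of $|g|$ over the disc of centre $t$ and radius $\kappa/\ell$. Integrating in $t$, we obtain

$$\int\frac{|g'(t)|}{1+|t|}\,dt\le C\ell\,\|g\|_1. \tag{23}$$

The intervals $J_n=[\sqrt{2n},\sqrt{2n+2}]$ have lengths between $1/k_n$ and $\sqrt2/k_n$. For $\ell\le\ell_0$, (23) therefore gives

$$\sum_n\int_{J_n}|g-g(k_n)|\,dt\le\sum_n|J_n|\int_{J_n}|g'|\,dt\le\frac13\int_0^\infty|g|\,dt .$$

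It follows that $\int_0^\infty|g|\le\frac32\sum|J_n||g(k_n)|$, and then that

$$\Big|\int_0^\infty g\,dt-\sum_n|J_n|g(k_n)\Big|\le\frac12\sum_n|J_n||g(k_n)|.$$

For real $g$, the error on the left is thus a functional of norm at most $\frac12$ of the summable sequence $(|J_n|g(k_n))_n$. By the Hahn–Banach theorem it is represented by a real sequence bounded by $\frac12$. We obtain an even measure such that

$$\mu_0=\sum_nc_n^0(\delta_{k_n}+\delta_{-k_n}),\qquad \frac1{2k_n}\le c_n^0\le\frac3{k_n},\qquad \int g_z\,(d\mu_0-dt)=0\quad(z\in\mathbb C_+). \tag{24}$$

Let $f_0$ and $\Theta_0$ correspond to $\mu_0$ through (9). The last identity reads

$$\big(1+U(z)^2\big)\big(f_0(z)-1\big)=U(z)\,\frac{2z}{\pi i}\int\frac{\operatorname{Re}U(t)}{t^2-z^2}\,(d\mu_0-dt).$$

The factor multiplying $U(z)$ on the right is bounded on the imaginary axis, because $\mu_0([-R,R])\le CR$. The division rule gives $\Theta_0/U\in\mathcal I$.

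**(v) Weights that are small where $S=-1$.** This additional property will allow us to pass from one half-line to the other in Section 3.3. Put

$$G(z)=\frac{\ell z}{\ell z+i}\,S(z),\qquad w(z)=1+\frac{G(z)+G(-z)}2 .$$

On the real axis $w=\frac12|1+G|^2+\frac12(1-|G|^2)$, so that

$$\frac1{2(1+\ell^2t^2)}\le w(t)\le\min\Big\{2,\ |1+S(t)|^2+\frac2{1+\ell^2t^2}\Big\}. \tag{25}$$

We choose $c_n=w(k_n)c_n^0$ in (19). Then

$$\frac1{4k_n(1+\ell^2k_n^2)}\le c_n\le\frac{3w(k_n)}{k_n}\le\frac6{k_n}. \tag{26}$$

To compute $f_\mu$, consider the odd meromorphic function

$$f=\tfrac12\big(G(z)-G(-z)\big)+wf_0=1+G+\frac{2w\Theta_0}{1-\Theta_0}.$$

The product $wS\beta_{i/\ell}$ is analytic and bounded by $2$ in $\mathbb C_+$. Since $U$ divides $\Theta_0$, we get

$$f(z)-1=S(z)\Big(\frac{\ell z}{\ell z+i}+\rho(z)\Big),\qquad |\rho(z)|\le\frac4{e^{\ell\operatorname{Im}z}-1}, \tag{27}$$

with $\rho$ analytic in $\mathbb C_+$. Thus $f$ and $f_\mu$ have the same poles and residues. Their difference is entire and $O\big((1+|z|)^2/|\operatorname{Im}z|\big)$, hence a polynomial. It is odd and bounded on the imaginary axis, so $f=f_\mu$.

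By (27) and the division rule,

$$\Theta=\frac{f-1}{f+1}=SB,\qquad B\in\mathcal I,\qquad B(0)=-1. \tag{28}$$

For $\operatorname{Im}z\ge4/\ell$ we have $|\ell z/(\ell z+i)|\ge\frac45$ and $|\rho|\le\frac1{10}$, whence $|B|\ge\frac15$. Consequently $B=-\prod\beta_\zeta$ has no exponential factor, and all its zeros satisfy $\operatorname{Im}\zeta<4/\ell$.

We need three properties of these zeros, all uniform in $S$. First, summing the inequality $-\log|\beta_\zeta(z)|\ge2\operatorname{Im}z\operatorname{Im}\zeta/|z-\bar\zeta|^2$ at $z=t+4i/\ell$ gives

$$\sum_\zeta\frac{\operatorname{Im}\zeta}{\ell^{-2}+(t-\operatorname{Re}\zeta)^2}\le C\ell\qquad(t\in\mathbb R). \tag{29}$$

Second, (29) bounds $\sum\operatorname{Im}\zeta$ by $C/\ell$ in each vertical strip of width $1/\ell$, so that

$$\nu\Big(\prod_{|\operatorname{Re}\zeta|\ge R}\beta_\zeta\Big)\le\frac CR\qquad(R\ge1/\ell). \tag{30}$$

Third, *the zeros with $|\operatorname{Re}\zeta|\le R$ number at most $N_R$ and lie in a compact set $Q_R\subset\mathbb C_+$, both depending only on $R$ and $\ell$.* Indeed, they are zeros of

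$$(f_\mu(z)-1)\prod_{k_n\le R+1}(k_n^2-z^2).$$

As $(c_n)$ ranges over all sequences between the outer bounds of (26), these functions form a compact family of analytic functions in $|\operatorname{Re}z|<R+1$. None has a real zero, because on $\mathbb R$ the function $f_\mu$ is purely imaginary except for simple poles at the $\pm k_n$. The claim follows from Hurwitz's theorem in the rectangle $|\operatorname{Re}z|\le R$, $0\le\operatorname{Im}z\le4/\ell$.

## 3. On the squeezing of all the levels

We first derive the restrictions (B) and (C). We then locate a state on one half-line, and finally combine the two half-lines to obtain (A).

### 3.1. From the behaviour at high energies

Let $V\in\mathcal O$. In this subsection constants may depend on $V$. By variation of constants, uniformly on bounded intervals,

$$\psi_n=\alpha_n\big[\cos(k_nx+\theta_n)+O(k_n^{-1})\big],\qquad \psi_n'=-\alpha_nk_n\big[\sin(k_nx+\theta_n)+O(k_n^{-1})\big],$$

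with $\alpha_n>0$. Restricting the integrals to $[-X,X]$ bounds $\|\psi_n\|^2$, $(\Delta x)_n^2$ and $(\Delta p)_n^2$ from below by $1+o(1)$ times $\alpha_n^2X$, $\alpha_n^2X^3/3$ and $\alpha_n^2k_n^2X$, respectively. Since $X$ is arbitrary,

$$\alpha_n\to0,\qquad \frac{(\Delta x)_n}{\alpha_n}\to\infty,\qquad \frac{(\Delta p)_n}{\alpha_nk_n}\to\infty. \tag{31}$$

Take a normalized $\chi\in C_c^\infty(0,1)$. For $k\ge1$ we have $\|(2H-k^2)\chi e^{ikx}\|\le Ck$, and therefore

$$\sum_{|k_n^2-k^2|\le2Ck}\big|\langle\chi e^{ikx},\psi_n\rangle\big|^2\ge\frac34 .$$

For $3N\le k^2\le\frac72N$ and large $N$, only indices $N\le n\le2N$ occur. Integrating over these $k$ and using Plancherel's theorem, we get

$$\sqrt N\le C\sum_{n=N}^{2N}\|\chi\psi_n\|^2\le C'\sum_{n=N}^{2N}\alpha_n^2. \tag{32}$$

Together, (31) and (32) prove **(B)**.

Suppose now that $V$ is bounded below and that $(\Delta x)_n\le s$ for all $n$. The Feynman–Kac bound on the heat kernel at time $1/N$ gives $\sum_{n\le2N}\psi_n(x)^2\le C\sqrt N$ for all $x$. Each state has probability at least $\frac34$ within $2s$ of its mean $X_n$. Hence, for $X\ge1$, at most $CX\sqrt N$ indices $n\le2N$ have $|X_n|\le X$.

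Since $\alpha_n\to0$, we also have $|X_n|\to\infty$. For large $n$, Chebyshev's inequality then gives $\alpha_n^2\le C\int_0^1\psi_n^2\le C'/X_n^2$. Summing over dyadic ranges of $|X_n|$,

$$\sum_{n=N}^{2N}\alpha_n^2\le\frac{C\sqrt N}{\min_{n\ge N}|X_n|}=o(\sqrt N).$$

This contradicts (32) and proves **(C)**.

### 3.2. From a single half-line

Let $\Theta$ be admissible, with a head $P$ of length $L$. We bound the probability on each side of the point $L$.

Let $u_1(x,t)$ and $u_2(x,t)$ be the solutions at energy $t^2$ with initial values $(1,0)$ and $(0,t)$. The transforms $g\mapsto\int gu_1\,dx$ and $g\mapsto\int gu_2\,dx$ map $L^2(0,X)$ onto the even and the odd functions of $PW_X$, respectively [15]. The first is unitary from $L^2(0,\infty)$ onto the even part of $L^2(\mu/\pi)$. By (17), the second is isometric into $L^2(\tilde\mu/\pi)$, where $\tilde\mu$ is the measure of $-\Theta$.

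**(i) Before the point $L$.** Inequality (15) applies to both $\mu$ and $\tilde\mu$. Also $|F(k)|^2\le(L/\pi)\int|F|^2dt$ for $F\in PW_L$ and real $k$. By duality, the norms of $u_1(\cdot,k)$ and $u_2(\cdot,k)$ in $L^2(0,L)$ are bounded in terms of $P$ alone. After enlarging $C(P)$, every real solution $v$ at energy $k^2>0$ satisfies

$$\int_0^Lv^2dx\le C(P)\Big(v(0)^2+\frac{v'(0)^2}{k^2}\Big). \tag{33}$$

**(ii) Beyond the point $L$.** *Fix $P$, a compact set $Q\subset\mathbb C_+$, an integer $N$, and $R,\delta,\eta>0$. There is a threshold $\nu_*>0$ with the following property. Let $\Theta=\pm PD\,\Xi$ be admissible, where $D,\Xi\in\mathcal I$ are Blaschke products, $D$ has at most $N$ zeros, all in $Q$, and $\nu(\Xi)\le\nu_*$. Then the real square integrable solutions with $0<k\le R$ satisfy*

$$\int_{L+\delta}^\infty v^2dx\le\eta\int_0^\infty v^2dx. \tag{34}$$

This statement is close in spirit to the approximation of canonical systems by Schrödinger operators in [19].

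To prove it, suppose that there are counterexamples $\Theta_m,v_m$ with $\|v_m\|=1$ and $\nu(\Xi_m)\to0$. Along a subsequence, $\Theta_m\to\Theta_\infty=\pm PD_\infty$, uniformly in a neighbourhood of each compact subset of $\overline{\mathbb C_+}$. Since $\Theta_\infty'$ has no real zero, the atoms of $\mu_m$ in a bounded interval converge one by one, with their masses, to those of $\mu_\infty$. Moreover $\int(1+t^2)^{-1}d\mu_m=\pi f_{\mu_m}(i)$ stays bounded.

By (14), the function

$$Z(z)=\big(1-\Theta_\infty(z)\big)\,E_P(z)\prod_{D_\infty(\zeta)=0}(1-z/\bar\zeta)$$

is entire, of type at most $L$, and polynomially bounded on $\mathbb R$. Its real zeros are simple and are the atoms of $\mu_\infty$. Let $t_0\ge0$ be one of them. Choose a Schwartz function $\theta\in PW_\delta$ with $\theta(t_0)\ne0$, and put

$$F(z)=F_0(z)+F_0(-z),\qquad F_0(z)=\frac{Z(z)\theta(z)}{z-t_0}.$$

Then $F\in PW_{L+\delta}$ is even and rapidly decreasing. It is nonzero at $\pm t_0$ and vanishes at all other atoms of $\mu_\infty$. Since $\int|F|^2d\mu_m\to\int|F|^2d\mu_\infty$, its norm in $L^2(\mu_m)$ is asymptotically carried by the atoms converging to $\pm t_0$.

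But $F$ is the transform of a function supported in $[0,L+\delta]$. So the corresponding normalized eigenfunction of the Neumann operator $h_m$ has probability tending to zero beyond $L+\delta$. For fixed $\Lambda$, the number of eigenvalues of $h_m$ in $[0,\Lambda]$ is bounded. The associated spectral projection $\Pi_m$ therefore satisfies $\|1_{x>L+\delta}\Pi_m\|\to0$.

Let $0\le\chi\le1$ be smooth, zero near $0$, and equal to $1$ on $[L,\infty)$. Then $\chi v_m$ is in the domain of $h_m\geq0$, and integration by parts gives $\langle\chi v_m,h_m\chi v_m\rangle\le R^2+\|\chi'\|_\infty^2$. Consequently

$$\limsup_m\int_{L+\delta}^\infty v_m^2dx\le\limsup_m\|(1-\Pi_m)\chi v_m\|^2\le\frac{R^2+\|\chi'\|_\infty^2}\Lambda .$$

For large $\Lambda$ this is less than $\eta$, a contradiction.

### 3.3. To the whole spectrum

We cut the spectrum into long blocks and assign them alternately to the right and to the left half-line. The states of block $j$ will concentrate at the point $\sigma_jL_j$, where

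$$\sigma_j=(-1)^j,\qquad L_j=\big(\lfloor j/2\rfloor+1\big)\ell .$$

**(i) Choice of the parameters.** Let $\varepsilon_n$ be as in (A), so that $k_n\varepsilon_n\to\infty$. Let $C_*$ be an absolute constant, large enough for (30) and for (42) below. Fix $\ell\le\ell_0$ with

$$C_*\ell^2\le\tfrac12\inf_nk_n\varepsilon_n. \tag{35}$$

Put $S_0=S_1=e^{2i\ell z}$ and $S_j(z)=T_{K_j}(\ell z)$ for $j\ge2$. The product $P_j=S_jS_{j-2}\cdots$, ending with $S_0$ or $S_1$, is a head of length $L_j$. With the constant of (33), set

$$A_j=C_*\big(L_j^2\,C(P_j)+(j+3)^4/\ell\big).$$

We choose numbers $r_1,K_2,r_2,K_3,r_3,\dots$ in this order. As soon as $r_{j+1}$ is known, we define

$$e_j=\min\big(\{1\}\cup\{\varepsilon_n:k_n\le2r_{j+1}\}\big),\qquad \delta_j=\tfrac12\ell\sqrt{e_j},\qquad \eta_j=\frac{e_j}{2^{j+3}(j+4)^2}. \tag{36}$$

We also let $\nu_j\le1$ be a threshold from Section 3.2(ii) for the data $P_j$, $R=2r_{j+1}$, $Q_R$, $N_R$, $\delta_j$, $\eta_j$.

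For $j\ge2$, (12) allows us to take $K_j$ so large that

$$\nu(S_j)\le2^{-j}\min_{m\le j-2}\nu_m,\qquad |S_j(z)|\ge e^{-2^{-j}}\ \text{ for }\ell|z|\le4^j,\qquad |S_j'|\le2^{-j}\ell\ \text{ on }[0,2r_{j-1}]. \tag{37}$$

For $j\ge1$ we take $r_j\ge4/\ell$ so large that

$$k_n\varepsilon_n\ge2\max_{m\le j}A_m\qquad\text{whenever }k_n\ge r_j/2. \tag{38}$$

For $j\ge2$ we further require $r_j\ge4r_{j-1}$ and $C_*/r_j\le\frac12\nu_{j-2}$. Each requirement involves only quantities already fixed.

**(ii) The potential.** Let $S=\prod_{j\ge0}S_j\in\mathcal I$. At a point $z$ of the strip in (21), at most $\log_4(1+\ell|z|)$ indices $j\ge2$ have $4^j<\ell|z|$, and each of them has $|S_j(z)|\ge\frac12$. The other factors together have modulus at least $e^{-4\kappa-1/2}>\frac13$. Thus (21) holds, and Section 2(v) provides $\Theta=SB$ and the weights $c_n$. By (7), (12) and (37),

$$4\ell\le|S'(t)|\le C(j+1)\ell\qquad(0\le t\le2r_{j+1}). \tag{39}$$

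For $j\ge1$ there is therefore a point $t_j\in[r_j,r_j+\pi/(2\ell)]$ with $S(t_j)=-1$. Let $R_j$ be the smallest number not less than $t_j$ whose square is an even integer. Then $R_j-t_j\le2/R_j$ and $r_j\le R_j\le2r_j$. Set $R_0=0$ and distribute the zeros of $B$ as follows:

$$B_j=\prod_{R_j\le|\operatorname{Re}\zeta|<R_{j+1}}\beta_\zeta,\qquad \Theta_+=-\prod_{j\text{ even}}S_jB_j,\qquad \Theta_-=\prod_{j\text{ odd}}S_jB_j. \tag{40}$$

Both $\Theta_\pm$ are admissible, and their product is $\Theta$. By Section 2(iii), they define a smooth $V\in\mathcal O$.

For each $j$ we can write $\Theta_{\sigma_j}=\pm P_jD\,\Xi$ with $D=B_jB_{j-2}\cdots$. The zeros of $D$ have $|\operatorname{Re}\zeta|\le2r_{j+1}$, and (30) and (37) give $\nu(\Xi)\le\frac12\nu_j+C_*/r_{j+2}\le\nu_j$. Hence (34) applies:

$$\int_{\sigma_jx>L_j+\delta_j}\psi_n^2\,dx\le\eta_j\qquad(k_n\le2r_{j+1}). \tag{41}$$

**(iii) The opposite half-line.** Fix $n$, and let $j$ be such that $R_j\le k_n<R_{j+1}$. We estimate the probability $p_n$ of the region $\sigma_jx<0$.

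Let $R_m$, with $m\ge1$ and $m\in\{j,j+1\}$, be the junction nearest to $k_n$, and put $d=|k_n-R_m|$. Every zero of $B$ assigned to $\Theta_{-\sigma_j}$ has $|k_n-\operatorname{Re}\zeta|\ge d$. By (7), (20), (26), (29) and (39),

$$p_n\le\frac{Cw(k_n)}{k_n}\Big(j+1+\frac1{\ell d^2}\Big).$$

If $d\ge1/\ell$, this is at most $C(j+1)/k_n$. In particular, $p_n\le C/k_n$ when $k_n\le r_1/2$.

If $d<1/\ell$, then $\frac34R_m\le k_n\le\frac54R_m$. Since $k_n^2$ is odd and $R_m^2$ is even, $d\ge1/(3k_n)$. It follows that $|k_n-t_m|\le9d$, and (39) gives $|1+S(k_n)|\le C(j+1)\ell d$. By (25), $w(k_n)\le C(j+1)^2d^2/\ell^2$, which compensates the singular factor $d^{-2}$. In all cases, therefore,

$$p_n\le\frac{C(j+1)^2}{\ell^3k_n}.$$

**(iv) The variance.** We have $(\Delta x)_n^2\le\int(x-\sigma_jL_j)^2\psi_n^2\,dx$, and we split the line into three parts.

*The inner part* is $-L_{j+1}-\delta_{j+1}\le\sigma_jx\le L_j$. On $0\le\sigma_jx\le L_j$ the probability is at most $2c_nC(P_j)/\pi$, by (20) and (33). For $j=0$ it is at most $2c_n\ell/\pi$, since $q=0$ there. On the rest of this part, $|x-\sigma_jL_j|\le(j+3)\ell$ and the probability is at most $p_n$. The inner part thus contributes at most

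$$\frac{A_j}{k_n}\quad\text{in all cases},\qquad \frac{C_*\ell^2}{k_n}\quad\text{if }k_n\le r_1/2. \tag{42}$$

By (35) when $k_n\le r_1/2$, and by (38) otherwise, this is at most $\varepsilon_n/2$.

*The narrow part* is $L_j\le\sigma_jx\le L_j+\delta_j$. It contributes at most $\delta_j^2\le\varepsilon_n/4$.

*The outer part* is covered by the intervals $L_m+\delta_m\le\sigma_mx\le L_{m+2}+\delta_{m+2}$ with $m\ge j$. On the $m$-th interval, $|x-\sigma_jL_j|\le m+4$. Since $k_n\le2r_{m+1}$, (36) and (41) bound the total contribution by

$$\sum_{m\ge j}(m+4)^2\eta_m\le\varepsilon_n\sum_{m\ge0}2^{-m-3}=\frac{\varepsilon_n}4 .$$

Adding the three parts gives $(\Delta x)_n^2\le\varepsilon_n$, which proves **(A)**.

## 4. Some conclusions and comments

Taking $\varepsilon_n=\epsilon\,(n+1)^{-1/3}$ in (A), with any $0<\epsilon<\frac12$, gives one selfadjoint Hamiltonian of unit mass that satisfies (1) and has a complete orthonormal set of squeezed eigenstates. Its variances tend to zero, whereas those of (3) grow linearly. The exponent $\frac13$ can be replaced by any positive number below $\frac12$ but, by (B), not by $\frac12$.

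Two drawbacks are unavoidable. By (C), the potential is unbounded below, although $H\ge\frac12$. By (B), the products $(\Delta x)_n(\Delta p)_n$ are unbounded, so the eigenstates cannot all be coherent in the minimum-uncertainty sense of [1].

Our result is an existence theorem. The potential is not given in closed form, and the ladder operators are unitarily equivalent to the usual ones rather than affine in them. Different blocks of levels are also centred at different points, so superpositions of eigenstates need not be squeezed. We leave open the slowest possible growth of $(\Delta x)_n$ among the potentials of $\mathcal O$ that are bounded below.
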